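# A short proof that equilibria of the network creation game are trees for α > 3n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Àlvarez and Messegué proved that, in the network creation game with $n$ players and edge price $\alpha$, every Nash equilibrium is a tree if $\alpha>17n$, and the price of anarchy is constant if $\alpha>9n$. We give a short, self-contained proof of both statements for all $\alpha>3n$. A count in one breadth-first search tree locates a vertex of degree two, and three single-edge deviations near that vertex give a contradiction.

## 1. Introduction

In the network creation game of Fabrikant et al. [7], each player $u$ in a set $V$ of $n\ge2$ players chooses a set $s_u\subseteq V\setminus\{u\}$ and buys an edge to each of its members. The edges form an undirected graph $G$ with distance function $d$. Player $u$ pays
$$\alpha|s_u|+D(u),\qquad\text{where}\quad D(u)=\sum_{z\in V}d(u,z).$$
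The cost is infinite if $G$ is disconnected. In a *Nash equilibrium*, no player $u$ can lower its cost by changing $s_u$. The *social cost* is the sum of the players' costs. The *price of anarchy* is the largest social cost of an equilibrium divided by the smallest possible social cost.

**Theorem.** *If $\alpha>3n$, then every Nash equilibrium is a tree, and the price of anarchy is less than $5$.*

This contains both main theorems of Àlvarez and Messegué [2]: equilibria are trees for $\alpha>17n$, and the price of anarchy is constant for $\alpha>9n$.

### Previous results

Equilibria are conjectured to be trees whenever $\alpha>n$. This has been proved in the following ranges.

| Range | Authors |
|---|---|
| $\alpha\ge12n\lceil\log n\rceil$ | Albers et al. [1] |
| $\alpha>273n$ | Mihalák and Schlegel [9] |
| $\alpha\ge65n$ | Mamageishvili, Mihalák and Müller [8] |
| $\alpha>17n$ | Àlvarez and Messegué [2] |
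| $\alpha>4n-13$ | Bilò and Lenzner [4] |
| $\alpha>3n-3$ | Dippel and Vetta [5] |
| $\alpha>2n$ | Dippel and Vetta [6] |

Tree equilibria cost less than five times the optimum [7]. The price of anarchy is also known to be constant for $\alpha>(1+\varepsilon)n$, for each fixed $\varepsilon>0$ [3].

### What is new

The contribution is the proof. It does not reach the best known threshold, $2n$.

The simplest earlier proof we know is that of Bilò and Lenzner [4], which rests on eight lemmas. It separately excludes triangles, 4-cycles, and biconnected components that are directed cycles. It introduces critical pairs and strong critical pairs. It shows that every edge on a cycle lies on an isometric cycle, and that isometric cycles are directed. It then constructs a special critical pair and derives a contradiction. The proofs in [2, 5, 6] also rely on directed isometric cycles, together with a girth theorem and further case analysis.

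The proof below uses no isometric cycles, critical pairs or biconnected components. It needs only the trivial girth bound and quotes no result about the game. It also lowers the leading constant of [4] from $4$ to $3$.

The new point is Step 3. It shows that *a single vertex of degree two in the 2-core is already impossible, if that vertex owns a non-tree edge or is the parent of such an owner*. In contrast, [2, 8] analyse paths of degree-two vertices, and [6] analyses a triple of vertices for each non-tree edge and must control how the triples overlap. We need only two vertices for each non-tree edge, and these pairs are disjoint.

Several ingredients are borrowed, and all are proved here.

- The choice of root and the deviation in Step 1 come from the average-degree method of [8, 9]. Step 1 is a cruder form of an observation in [6].
- Counting degrees against non-tree edges is also the plan of [6].
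- The swap (a) in Step 3 appears in [2, 6, 8], and estimates like (b) appear in [5, 6].
- Section 3 is the argument of [7].

## 2. Equilibria are trees

Let $G$ be an equilibrium with $\alpha>3n$. It is connected, because a player can obtain a finite cost by buying edges to everyone. No edge is bought twice, because either buyer could drop it. We write $u\to v$ if $u$ owns the edge $uv$.

Deleting an edge from a cycle of length $\ell$ increases each distance by at most $\ell-2$. The owner of that edge does not gain by dropping it, so $\alpha\le(\ell-2)n$. Hence every cycle has length at least $6$.

Choose a vertex $r$ minimizing $D$, and a breadth-first search tree $T$ rooted at $r$. Write $h(z)=d(r,z)$ for the depth of $z$, so that
$$\sum_{z\in V}h(z)=D(r)\le D(u)\qquad\text{for all }u\in V. \tag{1}$$
Parents, children and descendants refer to $T$, and every vertex is a descendant of itself. Call the edges of $G$ outside $T$ *chords*. Suppose, for a contradiction, that there are $m\ge1$ chords.

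A chord $x\to y$ closes a unique cycle with $T$. Suppose the highest vertex of this cycle is $j$ levels above $x$. Since $h(y)\le h(x)+1$, the cycle has length at most $2j+2$. Thus $2\le j\le h(x)$, which gives the following fact.

> **(F)** The cycle of a chord $x\to y$ has length at most $2h(x)+2$ and contains the parent $p$ and the grandparent $q$ of $x$. The vertex $y$ is not a descendant of $p$.

### Step 1. No vertex owns two spare edges

Call an edge $u\to v$ *spare* if it is a chord, or $v$ is the parent of $u$, or $v$ is a child of $u$ that owns a chord. By (F), the root owns no spare edge.

Suppose $u$ owns two spare edges. Let $u$ drop both and buy an edge to $r$. We claim that $u$ is then within distance $h(z)+3$ of every vertex $z$.

If $z$ is not a descendant of $u$, go to $r$ and then down $T$. This takes $1+h(z)$ steps.

If $z$ is a descendant of $u$, go down $T$ from $u$. This takes at most $h(z)$ steps, and it fails only if the first edge was dropped. In that case $z$ is a descendant of a child $x$ of $u$ that owns a chord $x\to y$. By (F), $y$ is not a descendant of $u$. So $u$ can go to $r$, down to $y$, across to $x$, and down to $z$. This route has length
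$$1+h(y)+1+\bigl(h(z)-h(x)\bigr)\le h(z)+3.$$

By (1), the distance sum of $u$ grows by at most $3n$, while $u$ saves at least $\alpha>3n$ on edges. This contradicts equilibrium.

### Step 2. Finding a vertex of degree two

Take a chord $x\to y$, with $p$ and $q$ as in (F). Since $x$ already owns a spare edge, it does not own the edge to its parent. So $p\to x$, and this edge is spare. For the same reason, $p$ does not own the edge to its parent. The cycle of the chord therefore contains the path
$$q\to p\to x\to y. \tag{2}$$

By Step 1, the $m$ chords have distinct owners $x$, so the $m$ tree edges $p\to x$ are distinct. Together with the chords, they make $2m$ spare edges. By Step 1 again, these edges have $2m$ distinct owners. Each owner lies on a cycle.

Let $K$ be the 2-core of $G$, obtained by repeatedly deleting vertices of degree one. It contains every cycle and has minimum degree at least two, and $G$ consists of $K$ with a tree hanging from each vertex. Each deletion removes one vertex and one edge, so
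$$\sum_{v\in V(K)}\bigl(\deg_K(v)-2\bigr)=2\bigl(|E(K)|-|V(K)|\bigr)=2\bigl(|E(G)|-n\bigr)=2m-2.$$
Hence one of the $2m$ owners, say $u$, has degree two in $K$.

### Step 3. Three deviations

Fix a path (2) with $u\in\{p,x\}$, and put $k=h(x)$. Let
$$a\to u\to b$$
be the two edges of this path at $u$. Thus $a$ is the parent of $u$. Both edges lie on a cycle, so they are the two edges of $K$ at $u$.

Let $U$ be the vertex set of the tree hanging from $K$ at $u$, including $u$ itself. The only edges leaving $U$ are $ua$ and $ub$. The path in $T$ from $r$ to $a$ avoids $u$, so $r\notin U$. Consequently every vertex of $U$ is a descendant of $u$.

Let $W$ be the set of vertices $z\notin U$ such that some shortest path from $a$ to $z$ passes through $u$. Such a path must begin $a,u,b$.

**(a) Player $a$ replaces its edge to $u$ by an edge to $b$.** Its distance to each vertex of $U$ grows by at most one. Its distance to each vertex of $W$ falls by one. Its shortest paths to all other vertices avoid $u$ and so survive. Since $a$ cannot gain,
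$$|W|\le|U|. \tag{3}$$

**(b) Player $x$ replaces its chord by an edge to $r$.** The tree $T$ survives, so $x$ reaches every $z$ within $1+h(z)$ steps. Since $u$ is $x$ or its parent, $x$ reaches every $z\in U$ within
$$1+h(z)-h(u)\le1+h(z)-(k-1)$$
steps. Since $x$ cannot gain, $D(x)\le D(r)+n-(k-1)|U|$. By (1),
$$(k-1)|U|\le n. \tag{4}$$

**(c) Player $u$ drops its edge to $b$.** Its distances to $U$ do not change. By (F), the dropped edge lies on a cycle of length at most $2k+2$, so each distance to $W$ grows by at most $2k$.

For any other vertex $z$, no shortest path from $a$ to $z$ passes through $u$. These paths therefore survive, and $d(a,z)<1+d(u,z)$, that is, $d(a,z)\le d(u,z)$. By going through $a$, player $u$ reaches $z$ with at most one extra step.

Since $u$ saves $\alpha$ and cannot gain, (3) and (4) give
$$\alpha\;\le\;2k|W|+\bigl(n-|U|-|W|\bigr)\;\le\;n+2(k-1)|U|\;\le\;3n.$$
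This contradicts $\alpha>3n$. So there are no chords, and $G$ is a tree. ∎

## 3. The price of anarchy

Let $G$ be an equilibrium with $\alpha>3n$. By Section 2 it is a tree. Again let $r$ minimize $D$. Every component of $G-r$ has at most $n/2$ vertices, since otherwise the neighbour of $r$ in that component would have a smaller distance sum.

A vertex $z\ne r$ that buys an edge to $r$ gets closer by $d(r,z)-1$ to every vertex outside its component. There are at least $n/2$ such vertices, so equilibrium gives
$$\bigl(d(r,z)-1\bigr)\frac n2\le\alpha.$$
All distances in $G$ are therefore at most $2+4\alpha/n$, and the social cost is at most
$$\alpha(n-1)+n(n-1)\Bigl(2+\frac{4\alpha}{n}\Bigr)=(n-1)(5\alpha+2n).$$

Every connected network has at least $n-1$ edges and total distance at least $n(n-1)$. Its social cost is thus at least $(n-1)(\alpha+n)$. The price of anarchy is at most
$$\frac{5\alpha+2n}{\alpha+n}<5.$$
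This completes the proof of the theorem. ∎

## References

[1] S. Albers, S. Eilts, E. Even-Dar, Y. Mansour and L. Roditty. On Nash equilibria for a network creation game. *SODA*, 2006.

[2] C. Àlvarez and A. Messegué. Network creation games: structure vs anarchy. arXiv:1706.09132, 2017.

[3] C. Àlvarez and A. Messegué. On the price of anarchy for high-price links. arXiv:1909.09799, 2019. See also arXiv:1809.08027.

[4] D. Bilò and P. Lenzner. On the tree conjecture for the network creation game. *STACS*, 2018. arXiv:1710.01782.

[5] J. Dippel and A. Vetta. An improved bound for the tree conjecture in network creation games. arXiv:2106.05175, 2021.

[6] J. Dippel and A. Vetta. One $n$ remains to settle the tree conjecture. *STACS*, 2024. arXiv:2310.08663.

[7] A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou and S. Shenker. On a network creation game. *PODC*, 2003, 347–351.

[8] A. Mamageishvili, M. Mihalák and D. Müller. Tree Nash equilibria in the network creation game. arXiv:1310.8245, 2013.

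[9] M. Mihalák and J. C. Schlegel. The price of anarchy in network creation games is (mostly) constant. *Theory of Computing Systems* 53 (2013), 53–72.
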